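\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Basic degenerating curves with large intersection number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two basic degenerating curves on the genus two boundary of a simple 3-manifold can have arbitrarily large intersection number. This disproves a conjecture of Scharlemann and Wu. For separating curves on a boundary of arbitrary genus, the best possible bound is 18.
\end{abstract}

\maketitle

\section{Introduction}

Thurston showed that all but finitely many Dehn fillings on a cusp of a hyperbolic 3-manifold are hyperbolic (\cite{Th}). The exceptions lie close together: two slopes which turn a simple manifold into non-simple ones have distance at most 8 (see \cite{G}).

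On a boundary component of higher genus, the corresponding operation is the addition of a 2-handle. Jaco gave a criterion for the result to be boundary-irreducible (\cite{J}), and Eudave-Mu\~noz studied the essential annuli and tori which it may contain (\cite{Eu}). Eudave-Mu\~noz and Ozawa used the same technique to determine the composite genus two handlebody-knots of tunnel number one (\cite{EO}).

Scharlemann and Wu considered 2-handle additions to simple manifolds (\cite{SW}). Infinitely many of these may fail to be simple, since one bad separating curve can spoil all the curves in a punctured torus which it bounds. They called a curve basic if it does not arise in this way, and proved that there are only finitely many basic degenerating curves. They conjectured that any two of them meet in at most 5 points (\cite[Conjecture 2]{SW}).

The conjecture has been confirmed in special cases. Zhang, Qiu and Li showed that two separating curves which give reducible manifolds meet in at most 4 points (\cite{ZQL}). Taylor showed that on a genus two boundary, a separating curve which gives a reducible manifold meets any degenerating curve in at most 2 points (\cite{T}). To our knowledge, the general case has remained open.

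Here we show that the conjecture is false, even if 5 is replaced by any other constant and the manifold is the exterior of a genus two handlebody-knot. We also find the sharp bound for separating curves.

\section{Results}

All 3-manifolds are compact and orientable, and surfaces in them are orientable and properly embedded. We write $M|F$ for $M$ cut open along $F$, and $\Delta(\,\cdot\,,\cdot\,)$ for the geometric intersection number of curves or systems of curves.

A sphere is {\em essential} if it bounds no ball, and a disk is {\em essential} if its boundary is essential in $\partial M$. An annulus or torus is {\em essential} if it is incompressible and not boundary-parallel. A 3-manifold is {\em simple} if it contains no essential sphere, disk, annulus or torus. We denote by $N[a]$ the manifold obtained by adding a 2-handle to $N$ along a curve $a\subset\partial N$.

The next definition is due to Scharlemann and Wu. We follow the formulation in \cite{T}.

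\begin{definition}
Let $N$ be simple, and let $a$ be an essential simple closed curve on a component of $\partial N$ of genus at least two.
\begin{enumerate}
\item The curve $a$ is {\em degenerating} if $N[a]$ is not simple.
\item A degenerating curve $a$ is {\em basic} if it is separating, or if no separating degenerating curve bounds a once-punctured torus in $\partial N$ containing $a$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
For every integer $j\ge 1$ there is a simple 3-manifold $N$, bounded by a single surface of genus two, which has basic degenerating curves $a$ and $b$ with $\Delta(a,b)\ge j$. Moreover $N[a]$ is a solid torus, so that $N$ is the exterior of a genus two handlebody-knot in $S^3$.
\end{theorem}

The curve $a$ in this theorem is non-separating. For two separating curves there is a bound, but it is larger than conjectured.

\begin{theorem}\label{sep}
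If $a$ and $b$ are separating degenerating curves on the boundary of a simple 3-manifold, then $\Delta(a,b)\le 18$. For every $g\ge 12$, equality holds for some simple 3-manifold with connected boundary of genus $g$.
\end{theorem}

The inequality comes from the method of counting parallel arcs in \cite{GL} and \cite{SW}, and the new part of Theorem \ref{sep} is the equality. We recall the smaller value 14 being quoted for this bound (cf.\ \cite{ZQL}). The examples show that it does not hold in all genera. We do not determine the best bound for separating curves when $g<12$.

\begin{remark}
Part of our argument resembles the method of \cite{EO}. There an arc is slid until it becomes a loop with a stem, a surface is chosen to meet the loop and the stem minimally, and outermost arcs on a compressing disk are examined. The curves $a$ and $a^*$ below are the meridians of such a loop and stem. Filling only the stem will give a hyperbolic manifold, while filling both will give a solid torus. The analysis of minimal surfaces and outermost arcs helps to show that $N$ is simple and that $a$ is basic.
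\end{remark}

Besides standard cut and paste arguments, we use the following results.
\begin{itemize}
\item A simple manifold with non-empty boundary, other than a ball, is hyperbolic, with cusps at the tori and the rest of the boundary totally geodesic. All but finitely many Dehn fillings on a cusp are again simple (\cite{Th}).
\item In an irreducible and boundary-irreducible manifold, an incompressible annulus or torus which can be homotoped into the boundary, keeping its own boundary fixed, is boundary-parallel (\cite{W}).
\item An incompressible thrice-punctured sphere in a cusped hyperbolic manifold is isotopic to a totally geodesic one (\cite{A}).
\item A 3-manifold with no sphere in its boundary contains a knot with simple exterior (\cite{M}).
\end{itemize}

\section{Main proofs}

Both theorems will be deduced from three propositions. The first follows the case analysis of \cite[Section 3]{EO}. Similar statements appear in \cite{SW} and \cite[Section 3]{T}.

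\begin{proposition}\label{surface}
Let $Z$ be simple, and let $N$ be either $Z$ or the result of Dehn filling a torus of $\partial Z$ along a slope $r$. Suppose that one of the following holds.
\begin{enumerate}
\item $N$ is not simple.
\item $N$ is simple and $a\subset\partial N$ is a separating degenerating curve.
\end{enumerate}
Then $Z$ contains a connected, incompressible and boundary-incompressible surface $P$, other than a disk, whose boundary includes $p$ copies of $a$ and $m$ curves of slope $r$, where
\[
p+m\ge 1\quad\text{and}\quad -\chi(P)\le p+m .
\]
Here $p=0$ in case (1), and $m=0$ if $N=Z$.
\end{proposition}

\begin{proof}
Put $M=N$ in case (1) and $M=N[a]$ in case (2). Then $Z$ is the exterior in $M$ of a 1-manifold $\kappa$. It consists of the core of the filling, if there is one, and in case (2) the cocore of the 2-handle.

If $M$ is reducible or boundary-reducible, consider all its essential spheres and disks. Otherwise consider all its essential annuli and tori. Among these choose $S$ with $|S\cap\kappa|$ minimal, and put $P=S\cap Z$. Let $p$ and $m$ count the points of $S$ on the cocore and on the core. We call the corresponding components of $\partial P$ {\em punctures}.

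Clearly $-\chi(P)\le p+m$. A surface which is inessential in $Z$ remains so in $N$, and one which is inessential in $N$ remains so in $N[a]$. Hence $m\ge1$ in case (1) and $p\ge 1$ in case (2). As $Z$ is boundary-irreducible, $P$ is not a disk.

Suppose that $P$ has a compressing disk $E$. Then $\partial E$ bounds a disk in $S$ containing punctures. Replacing this disk by $E$ gives an essential surface of the same kind with fewer punctures. (If $S$ is a sphere, this holds for one of the two choices of disk.) So $P$ is incompressible.

Suppose that $E$ is a boundary-compressing disk, with $\partial E=\epsilon\cup\eta$, where $\epsilon$ is essential in $P$ and $\eta\subset\partial Z$. Since $P$ is incompressible, $\eta$ is not parallel into $\partial P$. Each region of $\partial Z-\partial P$ is either an annulus between consecutive punctures, or a part of $\partial M$. A region of the second kind is adjacent to at most one puncture, because $a$ is separating. There are four cases.

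\begin{description}
\item[Case 1] The ends of $\eta$ lie on different punctures.
\end{description}
Then $\eta$ crosses an annulus between consecutive punctures, and $E$ guides an isotopy which removes two points of $S\cap\kappa$.

\begin{description}
\item[Case 2] One end of $\eta$ lies on a puncture and the other on $\partial S$.
\end{description}
Sliding an endpoint of $\kappa$ along $\eta$ and across $\partial S$ removes one point of $S\cap \kappa$.

\begin{description}
\item[Case 3] Both ends of $\eta$ lie on $\partial S$.
\end{description}
If $S$ is a disk, cutting it along $E$ gives two disks with fewer punctures, and one of them is essential. If $S$ is an annulus, then $M$ is irreducible and boundary-irreducible, so $S$ is boundary-incompressible. Thus $\epsilon$ cuts off a disk from $S$, and this disk contains punctures. Replacing it by $E$ gives an isotopic annulus with fewer punctures.

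\begin{description}
\item[Case 4] Both ends of $\eta$ lie on the same puncture.
\end{description}
As $P$ is two-sided, $\eta$ leaves the puncture on the same side at both ends. So $\eta$ does not lie in an annulus between punctures, and the puncture is next to an endpoint of $\kappa$. Extend $E$ over the last segment of $\kappa$. We get an annulus $R$ joining a curve $u\subset S$ to a curve $w\subset\partial M$.

The curve $w$ is essential in $\partial M$. Indeed, a disk bounded by $w$ could contain neither a curve of $\partial S$ nor the other endpoint of $\kappa$, which lies on another component of $\partial M$. So such a disk would make $\eta$ parallel into $\partial P$.

Cut $S$ along $u$ and attach two parallel copies of $R$. The resulting surface $S'$ has one puncture fewer. If $u$ bounds a disk in $S$, a component of $S'$ is an essential disk, contrary to the choice of $S$. Otherwise $S$ is an annulus or torus, and $S'$ consists of one or two incompressible annuli. They are boundary-parallel by minimality. But then $S$ can be homotoped into $\partial M$, so it is not essential.

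Each case contradicts the choice of $S$, and so $P$ is boundary-incompressible.
\end{proof}

The second proposition is the usual count of parallel arcs (cf.\ \cite{GL}, \cite{SW}).

\begin{proposition}\label{count}
Let $P$ and $Q$ be connected, incompressible and boundary-incompressible surfaces with boundary, other than disks, in a simple manifold $Z$. Then
\[
\Delta(\partial P,\partial Q)\le 18\,\chi(P)\chi(Q).
\]
\end{proposition}

\begin{proof}
Both Euler characteristics are negative, since $Z$ is simple. Make $P$ and $Q$ transverse, with their boundaries in minimal position. In the universal cover $\widetilde Z$, a line over $\partial P$ and a line over $\partial Q$ then meet at most once.

An essential arc of $P$ or $Q$ cannot be homotoped into $\partial Z$ with its ends fixed, so each of its lifts joins two different components of $\partial\widetilde Z$. Hence an arc of $P\cap Q$ which is inessential in one surface is inessential in both. A lift of such an arc would give two lines meeting twice. So all arcs of $P\cap Q$ are essential in both surfaces.

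Suppose that two of these arcs, $e$ and $e'$, are isotopic both in $P$ and in $Q$. Lift $e$ to an arc $\tilde e$ joining components $\Pi_1$ and $\Pi_2$ of $\partial \widetilde Z$. The two isotopies lift, and end in two lifts of $e'$ joining $\Pi_1$ and $\Pi_2$. These differ by a covering translation which preserves $\Pi_1\cup\Pi_2$.

In the hyperbolic metric there is a unique shortest segment from $\Pi_1$ to $\Pi_2$. The translation fixes its midpoint, so it is the identity and the two lifts coincide. Hence the two lines through the end of $\tilde e$ in $\Pi_1$ meet again at an end of this lift, which is impossible.

Disjoint essential arcs fall into at most $-3\chi(P)$ isotopy classes in $P$, and at most $-3\chi(Q)$ in $Q$. Thus $P\cap Q$ has at most $9\chi(P)\chi(Q)$ arcs, each with two endpoints.
\end{proof}

We now construct the manifold to which these propositions will be applied. Fix $j\ge1$. Let $X$ be the exterior of the Whitehead link, which is hyperbolic, and write $\partial X=T\cup T'$. Let $\mu$ and $s$ be the meridian and the longitude on $T$. The corresponding component of the link bounds a disk punctured twice by the other component. This gives a pair of pants $\Sigma\subset X$, bounded by $s$ and two meridians $m_1,m_2\subset T'$.

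Let $t$ be the slope $\mu+js$ on $T$. Push a curve of this slope into a collar of $T$, obtaining a knot $L$ which meets $\Sigma$ once. Let $X'$ be the exterior of $L$ in $X$, and let $A\subset X'$ be the annulus in the collar which joins $t$ to $\partial N(L)$. Then $\Sigma'=\Sigma\cap X'$ is a four-punctured sphere, bounded by $s$, $m_1$, $m_2$ and a meridian $\ell$ of $L$. The intersection $A\cap\Sigma'$ is a single arc $\delta$ from $s$ to $\ell$.

We call a curve or arc in $\Sigma'$ {\em essential} if it is non-trivial and not boundary-parallel. Each one has a slope, which is a vertex of the Farey graph. Disjoint ones have slopes at distance at most 2 in this graph. If one of them meets an essential curve in $k$ points, the two slopes have distance at most $k$.

Choose an arc $\gamma\subset\Sigma'$ from $s$ to $m_1$, in minimal position with $\delta$, whose slope has distance more than 8 from that of $\delta$. Let $c$ be the curve in $\Sigma'$ which surrounds $s\cup\gamma\cup m_1$. It has the same slope as $\gamma$, so the following holds.

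\begin{itemize}
\item[$(*)$] Let $x$ and $y$ be essential arcs or curves in $\Sigma'$. If $x$ is disjoint from $\delta$, and $y$ is equal to or disjoint from $x$, then $y$ meets $c$ in at least five points.
\end{itemize}

Let $Z$ be the exterior of $\gamma$ in $X'$. Its boundary consists of the torus $\partial N(L)$ and a genus two surface. The surface $B=\Sigma'\cap Z$ is a pair of pants, and we identify its boundary with $c\cup\ell\cup m_2$.

\begin{proposition}\label{Zsimple}
The manifold $Z$ is simple, and $B$ is incompressible and boundary-incompressible in $Z$.
\end{proposition}

We begin with a version of Myers' gluing lemma (\cite{M}).

\begin{claim}\label{glue}
Let $F$ be a surface in a 3-manifold $N$, each of whose components has negative Euler characteristic. Let $M=N|F$, and let $F_\pm\subset\partial M$ be the copies of $F$. Suppose that
\begin{enumerate}
\item $M$ is irreducible and contains no incompressible torus, and the curves of $\partial F_\pm$ are essential in $\partial M$;
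\item every essential disk in $M$ meets $\partial F_+\cup\partial F_-$ in more than four points;
\item every incompressible annulus in $M$ disjoint from $\partial F_+\cup\partial F_-$ is boundary-parallel.
\end{enumerate}
Then $N$ is simple, and $F$ is incompressible and boundary-incompressible.
\end{claim}

\begin{proof}
The assertions about $F$ follow from (1) and (2), and they imply that $N$ is irreducible. Suppose that $N$ is not simple. Let $S$ be an essential disk if there is one, and otherwise an essential annulus or torus. Choose it to minimize first $|\partial S\cap\partial F|$ and then $|S\cap F|$. No circle of $S\cap F$ is trivial in either surface.

If $S\cap F$ contains an arc, some component of $S|F$ is a disk which meets $F_\pm$ in one or two arcs. By (2) its boundary bounds a disk in $\partial M$, from which $\partial F_\pm$ cuts off a bigon. If the bigon lies in $\partial N$, an isotopy reduces $|\partial S\cap\partial F|$. Otherwise some arc of $S\cap F$ is inessential in $F$. Cutting $S$ along the disk bounded by an outermost such arc gives an essential surface of the same kind, and again reduces $|\partial S\cap\partial F|$.

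So there are no arcs. By (1) and (2), $S$ is not a disk, and $S|F$ consists of incompressible annuli. By (3), each of them is parallel to an annulus in $\partial M$. By minimality, none of the latter annuli is contained in $F_\pm$. So they meet $F_\pm$ only in collars joining curves of $S\cap F$ to $\partial F$.

Each curve has just one such collar in $F$, because the components of $F$ have negative Euler characteristic. Sliding the curves along their collars, we homotope $S$ into $\partial N$. This is a contradiction.
\end{proof}

Let $Y=X|\Sigma$, and let $\Sigma_\pm\subset\partial Y$ be the copies of $\Sigma$. The rest of $\partial Y$ consists of three annuli. The surface $\Sigma$ is incompressible, hence totally geodesic, and so the double of $Y$ along $\Sigma_\pm$ is hyperbolic of finite volume. It follows that $Y$ is irreducible, contains no incompressible torus, and has these two properties.
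\begin{itemize}
\item[(Y1)] The boundary of an essential disk in $Y$ meets $\Sigma_+\cup\Sigma_-$ in at least three arcs.
\item[(Y2)] An incompressible annulus in $Y$ disjoint from $\partial\Sigma_+\cup\partial\Sigma_-$ is boundary-parallel.
\end{itemize}

Let $Y'=X'|\Sigma'$. We write $\Sigma'_\pm$, $\delta_\pm$, $c_\pm$ and $B_\pm$ for the copies of $\Sigma'$, $\delta$, $c$ and $B$ in $\partial Y'$. Then $Z|B$ can be identified with $Y'$.

The annulus $A$ becomes a disk $D\subset Y'$, whose boundary meets $\Sigma'_\pm$ in $\delta_\pm$. Since $X'|A\cong X$, we have $Y'|D\cong Y$. Under this identification $\Sigma'_\pm|\delta_\pm$ is $\Sigma_\pm$, and both copies $D_1,D_2$ of $D$ lie in the annulus of $\partial Y$ which comes from $T$. In particular $Y'$ is irreducible and contains no incompressible torus.

From now on, curves in $\partial Y'$ are taken in minimal position with one another and with $\partial\Sigma'_\pm$, $c_\pm$ and $\partial D$. We also remove all circles from the intersection of $D$ with any incompressible surface.

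\begin{claim}\label{wave}
Let $R\subset Y'$ be an essential disk, or an incompressible annulus from which an arc of $R\cap D$ cuts off a disk. Then, for one choice of sign, $\partial R\cap\Sigma'_\pm$ contains an essential arc disjoint from $\delta_\pm$.
\end{claim}

\begin{proof}
Suppose first that $R$ is a disk disjoint from $D$. If $\partial R$ crosses $\partial\Sigma'_\pm$ we are done. Otherwise $\partial R$ lies in $\Sigma_\pm$ or in an annulus of $\partial Y$, away from $D_1\cup D_2$. By (Y1) it is then trivial in $\partial Y'$, a contradiction.

In the remaining cases, let $E$ be an outermost disk cut off from $R$ by $D$. Regard it as a disk in $Y$, with $\partial E=\epsilon\cup\eta$, where $\eta\subset\partial R$ and, say, $\epsilon\subset D_1$.

Suppose that $\partial E$ is trivial in $\partial Y$. By minimal position, $\eta$ and an arc of $\partial D_1$ then bound a disk containing $D_2$. So every arc of $\partial R$ which starts on $\partial D_2$ ends on $\partial D_1$, while $\eta$ has both ends on $\partial D_1$. This is impossible, since $\partial R$ meets $\partial D_1$ and $\partial D_2$ in the same number of points.

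Thus $E$ is essential in $Y$, and by (Y1) the arc $\eta$ meets $\Sigma_+\cup\Sigma_-$ in at least three arcs. One of them contains no endpoint of $\eta$, and this is the required arc.
\end{proof}

By Claim \ref{wave} and $(*)$, every essential disk in $Y'$ meets $c_+\cup c_-$ in at least five points. Claim \ref{wave} also shows that $\Sigma'_\pm$ is incompressible in $Y'$, so the curves of $\partial B_\pm$ are essential.

\begin{claim}\label{annulus}
Every incompressible annulus $R\subset Y'$ disjoint from $\partial B_+\cup\partial B_-$ is boundary-parallel.
\end{claim}

\begin{proof}
The curves $\partial R$ miss $c_\pm$. So by $(*)$, $\partial R\cap\Sigma'_\pm$ contains no essential arc or curve disjoint from $\delta_\pm$. By Claim \ref{wave}, all arcs of $R\cap D$ join the two components of $\partial R$.

Suppose that $R\cap D=\emptyset$. Then each component of $\partial R$ is parallel to a component of $\partial\Sigma'_\pm$. It is parallel to a copy of $m_1$ or $m_2$, because the copies of $s$ and $\ell$ cross $\partial D$. By (Y2), $R$ is parallel in $Y$ to an annulus of $\partial Y$. This annulus misses $D_1\cup D_2$, since otherwise it would contain a copy of $s$. So $R$ is boundary-parallel in $Y'$.

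Suppose that $R\cap D\neq\emptyset$ and that $R$ is not boundary-parallel. An outermost arc in $D$ gives a boundary-compression of $R$, which produces an essential disk $E$ disjoint from $R$. By Claim \ref{wave}, $\partial E$ contains an essential arc $x$ of, say, $\Sigma'_+$ which misses $\delta_+$. Now $\partial R$ is disjoint from both $x$ and $c_+$. By $(*)$ it contains no essential arc or curve of $\Sigma'_+$.

Thus $\partial R$ is disjoint from $\partial \Sigma'_+$ and from $\partial B_-$, and none of its components is essential in $\Sigma'_+$. These curves cut the complement of $\Sigma'_+$ into annuli and pairs of pants. So each component of $\partial R$ is parallel to $c_-$ or to a component of $\partial\Sigma'_\pm$.

Move into $\Sigma'_-$ those components which are parallel to $c_-$, or to a copy of $s$ or $\ell$. The others miss $D$, and so all endpoints of $R\cap D$ now lie on $\delta_-$. As before, each arc of $R\cap D$ joins the two components of $\partial R$. An outermost one gives a boundary-compression of $R$ along a subarc of $\delta_-$. The resulting disk has its boundary in $\Sigma'_-$, so it is inessential. Hence $R$ is boundary-parallel, a contradiction.
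\end{proof}

We have verified the hypotheses of Claim \ref{glue} for $B\subset Z$, and Proposition \ref{Zsimple} follows.

\section{Conclusion}

It remains to assemble the examples.

\begin{proof}[Proof of Theorem \ref{main}]
Let $h$ be the homeomorphism of $X'$ which twists 19 times along $A$. Since $\Delta(\mu,t)=j$ and $\mu=t-js$, we can choose the direction of twisting so that $h(\mu)$ is the slope
\[
a=\mu+19j\,t=(1+19j)\,t-j\,s .
\]
The slope $r=h(\ell)$ satisfies $\Delta(r,\ell)=19$. Let $N$ be obtained from $Z$ by filling $\partial N(L)$ along $r$. Then $\partial N$ is a surface of genus two.

Let $a^*\subset\partial N$ be the meridian of the arc $\gamma$. It bounds the once-punctured torus $T_0=T\cap \partial Z$, and we regard $a$ as a curve in $T_0$. The curve $c$ meets $T_0$ in one arc, of slope $s$.

Recall that in $T_0$, an arc of slope $\rho$ meets a curve of slope $\rho'$ in at least $\Delta(\rho,\rho')$ points, and an arc of slope $\rho'$ in at least $\Delta(\rho,\rho')-1$ points. Also, every essential separating curve in $\partial N$ other than $a^*$ crosses $a^*$, and so contains an essential arc of $T_0$.

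\smallskip
{\em The manifold $N$ is simple.}
Otherwise Propositions \ref{surface} and \ref{Zsimple} give a surface $P\subset Z$ with $m\ge 1$ boundary curves of slope $r$ and $-\chi(P)\le m$. Since $\ell\subset\partial B$ and $\chi(B)=-1$, Proposition \ref{count} gives $19m\le\Delta(\partial P,\partial B)\le 18m$, which is absurd.

\smallskip
{\em The curve $a$ is degenerating, and $a^*$ is not.}
The manifold $N[a^*]$ is the filling of $X'$ along $r$. So $h$ extends to a homeomorphism $X\to N[a^*]$ taking $\mu$ to $a$. Hence $N[a^*]$ is simple. The manifold $N[a]$ is the filling of $N[a^*]$ along $a$, so it is homeomorphic to the filling of $X$ along $\mu$. This is the exterior of one component of the Whitehead link, a solid torus.

\smallskip
{\em The curve $a$ is basic.}
Let $a'\ne a^*$ be an essential separating curve disjoint from $a$. Its arcs in $T_0$ have slope $a$, and so
\[
\Delta(a',c)\ge\Delta(a,s)-1=19j\ge 19 .
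\]
If $a'$ were degenerating, Proposition \ref{surface} would give a surface $P\subset Z$ bounded by $p$ copies of $a'$, $m$ curves of slope $r$, and possibly other curves. Proposition \ref{count} would then give
\[
19(p+m)\le\Delta(\partial P,\partial B)\le 18(p+m),
\]
although $p+m\ge1$. So no separating curve disjoint from $a$ is degenerating.

\smallskip
{\em The curve $c$ is degenerating.}
In $N[c]$, the surface $B$ is capped off to an annulus joining $m_2$ to the curve $\ell$ on the filling solid torus. A neighborhood of this annulus and this solid torus is a solid torus $J$. It meets $\partial N[c]$ in an annulus which has core $m_2$ and winds 19 times around $J$.

The curve $m_2$ is non-separating in $\partial N$ and is not parallel to $c$, so it is essential in the torus $\partial N[c]$. If $N[c]$ were simple, the frontier of $J$ would be an incompressible annulus, and hence boundary-parallel. It is not parallel across $J$. So $N[c]$ would be homeomorphic to $J$, which is not simple.

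\smallskip
{\em The choice of $b$.}
If $c$ is basic, put $b=c$. Then $\Delta(a,b)\ge \Delta(a,s)=1+19j$.

Otherwise there is a separating degenerating curve $b$ disjoint from $c$, and it is basic by definition. As $b\neq a^*$, it contains an essential arc of $T_0$. This arc is disjoint from an arc of slope $s$, so its slope is $s$ or $t+ns$ for some integer $n$. We have
\[
\Delta(a,s)=1+19j,\qquad \Delta(a,t+ns)=|(1+19j)n+j|\ge j .
\]
Therefore $\Delta(a,b)\ge j$ in every case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
Apply Proposition \ref{surface}, with $Z=N$, to $a$ and to $b$. We get surfaces $P$ and $Q$, whose boundaries include $p\ge1$ copies of $a$ and $q\ge1$ copies of $b$, with $-\chi(P)\le p$ and $-\chi(Q)\le q$. Proposition \ref{count} gives $pq\,\Delta(a,b)\le 18pq$, which is the inequality.

For the examples, let $H=[0,4]^2\times[0,1]$, and consider the rectangles
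\[
P_i=[0,4]\times\{i\}\times[0,1],\qquad Q_i=\{i\}\times[0,4]\times[0,1],\qquad i=1,2,3.
\]
Color the four regions into which the $P_i$ cut $H$ alternately black and white, and co-orient each $P_i$ toward its black side.

A once-punctured torus is the union of three rectangles and two hexagons. Attach to $P_1\cup P_2\cup P_3$ one hexagon along the three sides with first coordinate $0$, and another along the three sides with first coordinate $4$. We do this so as to obtain a once-punctured torus $P$ on which the co-orientations agree. This is possible because each rectangle can be inserted either way up. Construct $Q$ from the $Q_i$ in the same way. Thickening the four hexagons, we obtain an orientable manifold $N_0\supset H$ in which $P$ and $Q$ are properly embedded.

Let $G_0\subset\partial N_0$ be the union of the two squares $[0,4]^2\times\{0,1\}$ and the twelve bands which run along the free sides of the hexagons. It is connected, and $\chi(G_0)=-10$. The curves $a=\partial P$ and $b=\partial Q$ lie in $G_0$, and cross nine times in each square.

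The coloring of the squares extends to $G_0-a$. Indeed, $a$ divides each band of $P$ into a black half and a white half, while each band of $Q$ has both ends in the same colored region of $H$. So $a$ separates $G_0$, and by symmetry so does $b$.

Cap each component of $\partial G_0$ with a once-punctured surface of positive genus, and let $G$ be the resulting closed surface. There are at most twelve components, so if all caps have genus one then $G$ has genus at most 12. Hence we can give $G$ any genus $g\ge12$. The curves $a$ and $b$ separate $G$. Each region of $G-(a\cup b)$ is a quadrilateral or contains a cap. So there are no bigons, both curves are essential, and $\Delta(a,b)=18$.

Let $\Omega$ be the closure of $\partial N_0-G_0$. It retracts to a trivalent graph, whose vertices are the eight faces of the thickened hexagons. So each of its components has negative Euler characteristic, and the union of $\Omega$ with the caps consists of closed surfaces of genus at least two.

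Choose a connected simple manifold $U$ with this boundary. One is obtained from any connected manifold with this boundary, by removing a knot with simple exterior and performing a suitable Dehn filling. Put $N=N_0\cup_\Omega U$, so that $\partial N=G$.

To see that $N$ is simple, it suffices to show that its double is irreducible and atoroidal. This double is the union of two pieces, the double $U'$ of $U$ along the caps and the double $N_0'$ of $N_0$ along $G_0$. By Claim \ref{glue}, $U'$ is simple, and it has no torus boundary.

The piece $N_0'$ is a book of $I$-bundles (cf.\ \cite{CS}). It consists of a solid torus and four copies of $(\text{pair of pants})\times I$, attached along twelve longitudinal annuli. These annuli are incompressible and boundary-incompressible, so $N_0'$ is irreducible and boundary-irreducible. An incompressible torus in $N_0'$ would meet the $I$-bundles in annuli parallel into their vertical boundary. It could then be pushed into the solid torus, so there is no such torus.

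Thus the double of $N$ is irreducible. An incompressible torus in it would lie in one of the two pieces, or would meet $U'$ in an essential annulus. Both are impossible, so $N$ is simple.

Finally, $P$ is capped off to a torus in $N[a]$. This torus is non-separating, because $U$ is connected and meets both faces of a thickened hexagon of $P$. Either it is essential, or it compresses to a non-separating sphere. So $a$ is degenerating, and the same argument applies to $b$.
\end{proof}

\end{document}
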